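\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\df}{\operatorname{df}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\vt}[1]{\langle #1\rangle}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\begin{document}
\title{The Lookup Conjecture in codimension five via moment graphs and Wall forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lookup Conjecture of Boe and Graham predicts that rational smoothness of a Schubert variety at a fixed point can be read off from the degrees of that point and of its upper neighbours in the Bruhat graph. We prove it, for every Coxeter system, in codimension five, the first codimension in which it says more than the Carrell--Peterson criterion. A topological argument leaves one possible shape for a counterexample, and we exclude this shape by studying the signs of certain Wall forms. In higher codimension we obtain only a necessary condition on counterexamples.
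\end{abstract}
\maketitle

\section{Introduction}

A basic question about a Schubert variety $X_w$ is to find the points at which it is rationally smooth. By \cite{KL}, this amounts to deciding for which $x\le w$ the Kazhdan--Lusztig polynomial $P_{x,w}$ equals $1$, a question which makes sense in any Coxeter group. Carrell and Peterson answered it in terms of the Bruhat graph of $[e,w]$: one has to check that every $y\in[x,w]$ has degree $\ell(w)$ (cf. \cite{C}).

Boe and Graham conjectured in \cite{BG03} that it is enough to check $x$ and the vertices reached from $x$ by one upward edge. Their conjecture concerned finite Weyl groups. The extension to infinite groups was considered by Graham and Li \cite{GL} and established in type $\widetilde A_2$ in \cite{BG24}. Recently Gaetz and Gao \cite{GG} reduced the conjecture for a crystallographic group to its reflection subgroups of rank three, and so proved it for finite Weyl groups and in type $\widetilde A_n$. Their reduction relies on the geometry of Schubert varieties, and the groups of rank three have to be dealt with separately.

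We are interested in arguments which apply to all Coxeter systems at once. We fall short of proving the conjecture in this generality, and settle its first non-trivial case. If $\ell(w)-\ell(x)\le 4$, then the vertices which the conjecture leaves unchecked have the right degree automatically. We treat $\ell(w)-\ell(x)=5$. Even in this length there are infinitely many isomorphism types of Bruhat intervals, so the statement is not a finite verification. The result includes $\widetilde G_2$, the compact hyperbolic triangle groups and the non-crystallographic groups.

The main point is to regard the Bruhat graph as a moment graph (cf. \cite{BM}, \cite{Fie}), that is, to remember the roots labelling its edges. Wall \cite{Wall} attached a bilinear form to any isometry, and Brady and Watt \cite{BW} used such forms to study factorisations into reflections. We show that the Wall form of a Bruhat interval of length two obeys a sign rule, and that this rule restricts the way in which such intervals fit together.

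The sections are arranged in the following way.

Section 2 collects what we need about Bruhat graphs. It rests on Dyer's work on dihedral reflection subgroups and on a comparison of degrees due to Gaetz and Gao.

In Section 3 we recall Wall forms.

Section 4 contains the sign rule (Lemma \ref{lem_square}) and its consequence for a pair of cubes (Proposition \ref{prop_cubes}). It ends with our main result:

\vspace{2mm}
\textbf{Theorem \ref{thm_main}.} \textit{Let $x\le w$ be elements of any Coxeter group, with $\ell(w)-\ell(x)\le5$. If $x$ and its upper neighbours have degree $\ell(w)$ in the Bruhat graph of $[e,w]$, then so does every element of $[x,w]$, and $P_{x,w}=1$.}
\vspace{2mm}

The proof occupies Section 5. We first determine the shape of a counterexample (Proposition \ref{prop_shape}), and then show that its labels contradict Proposition \ref{prop_cubes}.

In Section 6 we record what can be said in higher codimension.

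\section{Bruhat graphs}

\subsection{Labels and defects}
Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$, and put $\ell(u,v)=\ell(v)-\ell(u)$. As we always work below a fixed element, we may assume that $S$ is finite. We enlarge the geometric representation to a finite dimensional real space $V$ on which the invariant form $(\cdot,\cdot)$ is non-degenerate. Roots satisfy $(\alpha,\alpha)=1$, so that $s_\alpha(\lambda)=\lambda-2(\lambda,\alpha)\alpha$.

The \emph{Bruhat graph} has vertex set $W$, and an edge $v\to s_\alpha v$ whenever $\alpha$ is a positive root with $\ell(s_\alpha v)>\ell(v)$. The \emph{label} of this edge is $l(v,s_\alpha v)=\alpha$.

\begin{defin}
Fix $w\in W$. An \emph{upper neighbour} of $v\le w$ is an element $v'\le w$ with $v\to v'$. The \emph{defect} of $v$ is
\[
\df(v)=\#\{\text{upper neighbours of }v\}-\ell(v,w).
\]
We say that $x\le w$ satisfies the \emph{lookup hypothesis} if $x$ and all its upper neighbours have defect zero. We call $[x,w]$ \emph{regular} if all its elements have defect zero.
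\end{defin}

Since $\ell(v)$ edges end at $v$, the degree of $v$ in the Bruhat graph of $[e,w]$ is $\ell(w)+\df(v)$. One always has $\df(v)\ge0$ (cf. \cite{Dy93}). If $[x,w]$ is regular, then $P_{x,w}=1$. This is proved in \cite{C} assuming that Kazhdan--Lusztig polynomials have non-negative coefficients, which holds by \cite{EW}. The \emph{Lookup Conjecture} for $W$ asserts that the lookup hypothesis at $x$ implies that $[x,w]$ is regular.

\subsection{Planes}\label{ssec_planes}
The facts on reflection subgroups used here are due to Dyer (cf. \cite{Dy90}, \cite{Dy91}). Given two non-proportional roots, the reflections in all the roots of their span generate a dihedral group $M$, which contains no other reflection. We call a coset $Mv$ a \emph{plane}. Two distinct edges with a common vertex lie in a unique plane, and every $4$-cycle of the Bruhat graph lies in a plane. The graph induced on a plane is isomorphic, with its orientation and labels, to the Bruhat graph of $M$ for its canonical simple roots $\sigma,\sigma'$.

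Let $2m\le\infty$ be the order of $M$ and put $c=-2(\sigma,\sigma')$. Then $c=2\cos(\pi/m)$ if $m$ is finite, and $c\ge2$ otherwise. Define $[k]$ for $k\in\mathbb Z$ by $[0]=0$, $[1]=1$ and $[k-1]+[k+1]=c[k]$. We have $[k]>0$ for $0<k<m$, and $[m]=0$ if $m$ is finite. The vectors
\[
r_j=[j]\sigma+[j-1]\sigma'
\]
are roots, positive for $1\le j\le m$ and negative for $1-m\le j\le0$. They satisfy
\begin{gather}
r_{j-1}+r_{j+1}=c\,r_j,\qquad s_{r_j}(r_{j\pm1})=-r_{j\mp1},\qquad r_i\wedge r_j=[j-i]\,\sigma\wedge\sigma',\label{eq_r}\\
[k-i]\,r_j=[k-j]\,r_i+[j-i]\,r_k.\label{eq_three}
\end{gather}
Denote by $\vt i$ the vertex of the plane corresponding to the alternating word of length $|i|\le m$ which begins with $s_\sigma$ if $i>0$, and with $s_{\sigma'}$ if $i<0$. There is an edge $\vt i\to\vt j$ precisely when $|j|-|i|$ is positive and odd, and its label is $\pm r_{(i+j+1)/2}$. We call $|j|-|i|$ the \emph{height} of $\vt j$ over $\vt i$. If it is positive, then $\vt i<\vt j$ in $W$. In particular, a covering relation of $W$ has height one in each plane containing it.

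The intersection of a plane with $[e,w]$ is a finite order ideal of a dihedral group, so it has at most two maximal elements for the order of the plane. We call the plane \emph{split} if it has two.

\begin{prop}[cf. {\cite[Propositions 3.2 and 3.3]{GG}}]\label{prop_GG}
Let $v,v'\le w$ be joined by an edge, and suppose that $\df(v)=0$. Then $\df(v')$ is the number of split planes containing this edge. In each of them the maximal elements have even height over $v$.
\end{prop}

This part of \cite{GG} is proved with the nil Hecke ring and is valid for all Coxeter systems.

\begin{cor}\label{cor_join}
Let $x$ satisfy the lookup hypothesis and let $F$ be a plane through $x$. If $F\cap[e,w]$ contains two elements of the same height $h\ge1$ over $x$, then it contains an element of height $h+1$.
\end{cor}
\begin{proof}
The plane contains an upper neighbour of $x$. This has defect zero, so $F$ is not split.
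\end{proof}

\subsection{Cell complexes}\label{ssec_cells}
If $v<w$ and $\ell(v,w)\ge2$, then the open interval $(v,w)$ is the poset of cells of a regular CW complex $\Sigma(v)$, which is a sphere of dimension $\ell(v,w)-2$ (cf. \cite[Theorem 2.7.12]{BB}). Two $1$-cells of $\Sigma(v)$ with the same ends lie in one plane through $v$, at height two over $v$. Hence at most two $1$-cells have the same ends.

In particular, an interval $[u,v]$ of length three is the face poset of a $k$-gon for some $k\ge2$. There is an edge $u\to v$ if and only if $k=2$, and in this case the whole interval lies in a plane (cf. \cite[\S3]{Dy91}). Consequently,
\begin{equation}\label{eq_small}
\df(z)=\begin{cases}0&\text{if }\ell(z,w)\le2,\\ \max(k-3,0)&\text{if }\ell(z,w)=3\text{ and }\Sigma(z)\text{ is a }k\text{-gon}.\end{cases}
\end{equation}

\section{Wall forms}

The material of this section is classical (cf. \cite{Wall}, \cite{BW}). We include the proofs in order to fix our conventions.

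For an isometry $g$ of $V$ we put $\Mov(g)=(1-g)V$. This is the orthogonal complement of the fixed space of $g$. If $g=s_{\beta_k}\cdots s_{\beta_1}$ for linearly independent roots $\beta_i$, then a vector is fixed by $g$ only if it is fixed by every factor, so $\Mov(g)$ is the span of the $\beta_i$.

\begin{defin}
The \emph{Wall form} of $g$ is the bilinear form on $\Mov(g)$ given by
\[
\chi_g\big((1-g)\lambda,\mu\big)=2(\lambda,\mu).
\]
\end{defin}

One checks at once that $\chi_g(\mu,\mu)=(\mu,\mu)$. Therefore
\begin{equation}\label{eq_sym}
\chi_g(\mu,\nu)+\chi_g(\nu,\mu)=2(\mu,\nu).
\end{equation}

\begin{lem}\label{lem_wall}
Let $\alpha\in\Mov(g)$ be a root and let $h$ be $s_\alpha g$ or $gs_\alpha$. Then $\Mov(h)\subseteq\Mov(g)$, and $\chi_h$ is the restriction of $\chi_g$. Moreover, $\chi_g(\mu,\alpha)=0$ for all $\mu\in\Mov(gs_\alpha)$.
\end{lem}
\begin{proof}
Write $\alpha=(1-g)\xi$. Then $2(\xi,\alpha)=1$, so $s_\alpha\xi=\xi-\alpha=g\xi$. Thus $s_\alpha g$ fixes $\xi$, and $gs_\alpha$ fixes $g\xi$. For $\lambda\in V$ we have
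\begin{align*}
(1-s_\alpha g)\lambda&=(1-g)\big(\lambda+2(g\lambda,\alpha)\,\xi\big),\\
(1-gs_\alpha)\lambda&=(1-g)\big(\lambda+2(\lambda,\alpha)\,g\xi\big).
\end{align*}
In both cases the vector added to $\lambda$ is fixed by $h$, and so is orthogonal to $\Mov(h)$. This proves the first two claims. Finally, if $\mu\in\Mov(gs_\alpha)$, then \eqref{eq_sym} gives
\[
\chi_g(\mu,\alpha)=2(\alpha,\mu)-2(\xi,\mu)=-2(g\xi,\mu)=0.\qedhere
\]
\end{proof}

For $u,v\in W$ we write $\chi_{u,v}$ for the Wall form of $vu^{-1}$.

\section{Signs of Wall forms and statement of the main result}

\subsection{Squares and hexagons}\label{ssec_sq}
Let $v$ be a vertex of a plane. A \emph{square} with bottom $v$ consists of $v$, the two vertices of height one over $v$, and one vertex of height two, its top. A \emph{hexagon} with bottom $v$ consists of $v$, the four vertices of heights one and two, and a top of height three. Every Bruhat interval of length two is a square, and every interval of length three with two atoms is a hexagon.

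After exchanging $\sigma$ and $\sigma'$ if necessary, we have $v=\vt p$ with $p\ge0$. The edges from $v$ to $\vt{p+1}$ and $\vt{-p-1}$ have the labels
\[
a=r_{p+1},\qquad b=-r_0,
\]
which we call the \emph{bottom labels}. The labels of the next edges are as follows:
\[
\begin{array}{c|cc}
&\text{to }\vt{p+2}&\text{to }\vt{-p-2}\\ \hline
\text{from }\vt{p+1}&r_{p+2}&b\\
\text{from }\vt{-p-1}&r_1&-r_{-p-1}
\end{array}
\]
From \eqref{eq_three} we obtain
\begin{equation}\label{eq_ab}
[p+1]\,r_{p+2}=[p+2]\,a+b,\quad [p+1]\,r_1=a-[p]\,b,\quad -[p+1]\,r_{-1}=a+[p+2]\,b.
\end{equation}
By the Wall form of a square with bottom $v$ and top $v'$ we mean $\chi_{v,v'}$.

\begin{lem}\label{lem_square}\leavevmode
\begin{enumerate}
\item The labels of two opposite edges of a square are positive multiples of each other modulo the label of either of the other two edges.
\item The Wall form $\chi$ of a square satisfies $\chi(b,a)\le0$ and $\chi(a,b)\,\chi(b,a)\le0$.
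\item Consider two distinct squares in one plane with the same bottom, and let $(\mu,\nu)$ be either $(a,b)$ or $(b,a)$. Then $\chi(\mu,\nu)\ge0$ for at least one of their Wall forms.
\end{enumerate}
\end{lem}
\begin{proof}
Let the two paths from the bottom to the top have labels $(a,\beta)$ and $(b,\beta')$. By \eqref{eq_r} and the table, each of $a\wedge b$, $a\wedge\beta$, $\beta'\wedge b$ and $\beta'\wedge\beta$ is equal to $\sigma\wedge\sigma'$ or to $[p+1]\,\sigma\wedge\sigma'$. Since $p+2\le m$, this proves (1).

Lemma \ref{lem_wall} gives $\chi(\beta,a)=\chi(\beta',b)=0$. If the top is $\vt{-p-2}$, this says that $\chi(b,a)=0$. If the top is $\vt{p+2}$, then by \eqref{eq_ab} it says that $\chi(b,a)=-[p+2]$ and $\chi(a,b)=[p]$. Now (2) and (3) follow.
\end{proof}

\begin{lem}\label{lem_hex}
Let $\theta$ be the label of the edge from the bottom to the top of a hexagon, and let $\gamma,\gamma'$ be the labels of the other two edges ending at the top.
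\begin{enumerate}
\item We have $\theta=r_{p+2}$ or $\theta=-r_{-1}$. The root $\theta$ is a combination of $a,b$ with positive coefficients, and also one of $\gamma,\gamma'$.
\item There is a bottom label $t$ such that both $t$ and $-s_\theta t$ are non-negative combinations of $\gamma,\gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
If the top is $\vt{p+3}$, then $\theta=r_{p+2}$ and $\{\gamma,\gamma'\}=\{r_1,r_{p+3}\}$. We take $t=r_{p+1}$, so that $-s_\theta t=r_{p+3}$. If the top is $\vt{-p-3}$, then $\theta=-r_{-1}$ and $\{\gamma,\gamma'\}=\{-r_0,-r_{-p-2}\}$. We take $t=-r_0$, so that $-s_\theta t=-r_{-2}$. As $p+3\le m$, all claims follow from \eqref{eq_three} and \eqref{eq_ab}.
\end{proof}

\subsection{Pairs of cubes}
A \emph{cube} is a Bruhat interval $[x,u]$ of length three with three atoms. The labels of the edges from $x$ to the atoms are linearly independent, because a plane contains at most two elements covering $x$. By Lemma \ref{lem_square}(1), the labels along any maximal chain span the same space, which is therefore $\Mov(ux^{-1})$. By Lemma \ref{lem_wall}, the form $\chi=\chi_{x,u}$ restricts to the Wall form of each of the six squares of the cube.

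Let $y,y'$ be distinct atoms with $l(x,y)=\tau$ and $l(x,y')=\tau'$, and let $z$ be the element of the cube covering both. Then
\begin{equation}\label{eq_transport}
l(y,z)\ \text{ is a positive multiple of }\ \tau'-\chi(\tau',\tau)\,\tau.
\end{equation}
Indeed, $l(y,z)$ is a positive multiple of $\tau'$ modulo $\tau$, and $\chi(l(y,z),\tau)=0$ by Lemma \ref{lem_wall}.

\begin{prop}\label{prop_cubes}
Let $[x,u_A]$ and $[x,u_B]$ be cubes with the same atoms $y_1,y_2,y_3$. Suppose that they share the element covering $y_1,y_2$ and the element covering $y_2,y_3$, while their elements $A$ and $B$ covering $y_1,y_3$ are distinct. Put $t=l(x,y_2)$. Let $\theta$ be the label of the edge from $x$ to the top of a hexagon containing $x,y_1,y_3,A,B$. Then $\chi_{x,u_A}(\theta,t)$ and $\chi_{x,u_A}(t,\theta)$ are not both positive.
\end{prop}
\begin{proof}
We use the notation of \S\ref{ssec_sq} for the hexagon. On the span of $a,b$ we define
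\[
L(\mu)=\chi(\mu,t),\qquad R(\mu)=\chi(t,\mu),
\]
where $\chi$ is the Wall form of either cube. The choice does not matter, because the values at $a$ and $b$ are determined by the two common squares with bottom $x$. Lemma \ref{lem_square}(2), applied to these squares, gives
\begin{equation}\label{eq_bottom}
L(a)R(a)\le0,\qquad L(b)R(b)\le0.
\end{equation}

Consider the cube $[x,u]$ which contains $\vt{p+2}$. Let $y\in\{y_1,y_3\}$, and put $\tau=l(x,y)$ and $\beta=l(y,\vt{p+2})$. By \eqref{eq_transport}, the bottom labels of the square $[y,u]$ are $\beta$ and a positive multiple of $t'=t-\chi(t,\tau)\tau$. Since $\chi(\beta,\tau)=0$, equation \eqref{eq_sym} gives $s_\tau\beta=\beta-\chi(\tau,\beta)\tau$. Hence
\[
\chi(\beta,t')=L(\beta),\qquad \chi(t',\beta)=R(s_\tau\beta),
\]
and the product of these numbers is at most zero. The pair $(\beta,s_\tau\beta)$ is $(r_{p+2},-r_p)$ for $\tau=a$, and it is $(r_1,-r_{-1})$ for $\tau=b$. Therefore
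\begin{equation}\label{eq_side}
L(r_{p+2})\,R(r_p)\ge0,\qquad L(r_1)\,R(-r_{-1})\le0.
\end{equation}

Suppose now that $L(\theta)>0$ and $R(\theta)>0$. We claim that $L(b)>0$ and $R(a)>0$. Note that $c>0$, since $m\ge3$.

If $\theta=r_{p+2}$, then $R(r_p)\ge0$ by \eqref{eq_side}. From $ca=r_p+\theta$ we get $R(a)>0$, and so $L(a)\le0$ by \eqref{eq_bottom}. As $\theta$ is a positive combination of $a,b$, it follows that $L(b)>0$.

If $\theta=-r_{-1}$, then $L(r_1)\le0$ by \eqref{eq_side}. From $cb=\theta-r_1$ we get $L(b)>0$, and so $R(b)\le0$ by \eqref{eq_bottom}. As before, it follows that $R(a)>0$. This proves the claim.

Finally, $[y_2,u_A]$ and $[y_2,u_B]$ are distinct squares with the same bottom and the same atoms, so they lie in one plane. Their bottom labels are positive multiples of $a-L(a)t$ and $b-L(b)t$. For the Wall form $\chi$ of either cube we have $\chi(b,a)\le0$ by Lemma \ref{lem_square}(2), and hence
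\[
\chi\big(b-L(b)t,\ a-L(a)t\big)=\chi(b,a)-L(b)R(a)<0.
\]
This contradicts Lemma \ref{lem_square}(3).
\end{proof}

We can now state our main result.

\begin{theor}\label{thm_main}
Let $(W,S)$ be any Coxeter system and let $x\le w$ with $\ell(x,w)\le5$. If $x$ satisfies the lookup hypothesis, then $[x,w]$ is regular and $P_{x,w}=1$.
\end{theor}

\section{Proof of the main theorem}

Suppose that $x$ satisfies the lookup hypothesis, that $\ell(x,w)\le5$ and that $[x,w]$ is not regular. The element $x$ and the atoms have defect zero. By \eqref{eq_small}, it follows that $\ell(x,w)=5$ and that the elements of positive defect are $1$-cells of the $3$-sphere $\Sigma(x)$. We call these cells \emph{singular}. We reach a contradiction in three steps:
\begin{enumerate}
\item we determine $\Sigma(y)$ when $y$ is an end of a singular cell (Lemma \ref{lem_link});
\item we deduce the shape of $\Sigma(x)$ (Proposition \ref{prop_shape});
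\item we find in it a pair of cubes violating Proposition \ref{prop_cubes} (Lemma \ref{lem_pos}).
\end{enumerate}

\subsection{The shape of a counterexample}

\begin{lem}\label{lem_link}
Let $y$ be an end of a singular cell $z$. Then $\Sigma(y)$ has four vertices $z,z',A,B$, and these are all the upper neighbours of $y$. Two edges join $z$ to $z'$, and they divide $\Sigma(y)$ into two discs. One disc consists of two triangles with vertices $z,z',A$, and the other of two triangles with vertices $z,z',B$.
\end{lem}
\begin{proof}
By \S\ref{ssec_cells}, the upper neighbours of $y$ are the vertices and the $2$-gons of the $2$-sphere $\Sigma(y)$. There are four of them. By \eqref{eq_small}, the vertex $z$ has degree at least four in $\Sigma(y)$.

At most two edges join any two vertices. If every pair of parallel edges at $z$ bounded a $2$-gon, then the degree of $z$ would be at most the number of other vertices plus the number of $2$-gons, which is three. So there are two edges from $z$ to some vertex $z'$ which do not bound a $2$-gon.

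A disc bounded by two parallel edges and having no interior vertex has no interior edge either, so it is a $2$-gon. Hence both discs bounded by our two edges have interior vertices, say $A$ and $B$. Thus $\Sigma(y)$ has exactly four vertices and no $2$-gons.

The vertex $A$ can be joined only to $z$ and $z'$. Two parallel edges at $A$ would bound a disc without interior vertices, which is impossible. Since $A$ has degree at least two, it is joined once to each of $z,z'$. The same holds for $B$, and the lemma follows.
\end{proof}

In this situation $z$ and $z'$ are singular, whereas $[A,w]$ and $[B,w]$ are hexagons. The same four coatoms of $[x,w]$ lie above $y$, above $z$ and above $z'$. Two of them lie above $A$ and the other two above $B$.

\begin{prop}\label{prop_shape}
The interval $[x,w]$ has four atoms $y_i$, $i\in\mathbb Z/4$, and there is a singular cell $z_i$ joining $y_i$ to $y_{i+1}$. Moreover:
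\begin{enumerate}
\item two $1$-cells $A,B$ join $y_1$ to $y_3$, and two $1$-cells $A',B'$ join $y_2$ to $y_4$;
\item $\{x,y_1,y_3,A,B,w\}$ and $\{x,y_2,y_4,A',B',w\}$ are hexagons;
\item for $C\in\{A,B\}$ there is a $2$-cell $u_C$ with sides $z_1,z_2,C$, and for $C'\in\{A',B'\}$ there is a $2$-cell $v_{C'}$ with sides $z_1,z_4,C'$;
\item for each such pair $C,C'$ there is a coatom $f_{CC'}$ covering $u_C$ and $v_{C'}$, and $[C',w]$ is a hexagon with coatoms $f_{AC'}$ and $f_{BC'}$.
\end{enumerate}
These statements hold for either orientation of the cycle $y_1,\dots,y_4$.
\end{prop}
\begin{proof}
Keep the notation of Lemma \ref{lem_link}. The complex $\Sigma(z)$ is a quadrilateral, whose sides are the four coatoms above $y$. One pair of its opposite vertices, which we denote by $D(y)$, consists of the two elements covering both $z$ and $z'$. The other pair consists of an element covering $A$ and an element covering $B$. Each pair of opposite vertices divides the four sides into two blocks of two. Let $\pi'(y)$ be the partition given by $D(y)$, and let $\pi(y)$ be the other one. The blocks of $\pi(y)$ are the sets of coatoms above $A$ and above $B$. None of $D(y)$, $\pi(y)$, $\pi'(y)$ changes if we exchange $z$ and $z'$.

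Let $y'$ be the other end of $z$. We claim that $D(y)\ne D(y')$. Otherwise the plane through $z$ and the two elements of $D(y)$ contains $y$ and $y'$, and hence $x$. In this plane both elements of $D(y)$ have height three over $x$. By Corollary \ref{cor_join}, some element of height four lies in $[e,w]$. It is an upper neighbour of $y$ which does not cover $y$, contrary to Lemma \ref{lem_link}.

Thus $D(y')$ is the other pair of opposite vertices of $\Sigma(z)$. In particular,
\[
\pi(y')=\pi'(y),\qquad \pi'(y')=\pi(y).
\]
Every end of a singular cell lies on exactly two singular cells, so these cells form disjoint cycles. A cycle of length two would have $D(y)=D(y')$. The partitions alternate along a cycle, so its length is even. Since $\df(x)=0$, there are at most five atoms. Hence there is a single cycle $y_1,z_1,\dots,y_4,z_4$.

Let $C$ be one of the two non-singular $1$-cells at $y_i$. The $2$-cell covering $C$ and $z_i$ belongs to $D(y_{i+1})$, so its boundary circle contains $C$, $z_i$ and $z_{i+1}$. It follows that $C$ does not end at $y_{i+1}$. Similarly, it does not end at $y_{i-1}$.

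Suppose that there is a fifth atom $y_5$. Then every upper neighbour of $x$ is an atom, so by Corollary \ref{cor_join} no two $1$-cells have the same ends. Hence, for each $i\in\mathbb Z/4$, a non-singular $1$-cell $C_i$ joins $y_i$ to $y_5$. As $\df(y_5)=0$, the four $C_i$ are all the vertices of $\Sigma(y_5)$. They have degree two, since each $[C_i,w]$ is a hexagon. So $\Sigma(y_5)$ is a circle together with two $2$-cells, and the same two coatoms lie above $C_1$ and above $C_2$. This is impossible, because $\pi(y_1)\ne\pi(y_2)$.

Therefore both non-singular $1$-cells at $y_i$ end at $y_{i+2}$. This gives (1), and the boundary circles found above give (3). Statement (4) is the description of $\Sigma(z_1)$ and $\Sigma(y_2)$.

By Corollary \ref{cor_join}, the plane through $x,y_1,y_3,A,B$ contains an element of $[e,w]$ of height three over $x$. This element lies above $A$ and $B$. No coatom does so, and hence it is $w$. The same argument applies to $A',B'$, which proves (2).
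\end{proof}

\begin{rem}
A cell complex of this shape does exist. It is the join of two $2$-gons, a $3$-sphere made of four tetrahedra. Its face poset, with the additional edges prescribed by the hexagons above, satisfies the lookup hypothesis without being regular. This is why we now turn to the labels.
\end{rem}

\subsection{The labels of a counterexample}
Put $\theta=l(x,w)$ and $\gamma_{C'}=l(C',w)$ for $C'\in\{A',B'\}$. We apply Lemma \ref{lem_hex}(2) to the hexagon $\{x,y_2,y_4,A',B',w\}$. After reversing the cycle if necessary, the label $t=l(x,y_2)$ has the property that $t$ and $-s_\theta t$ are non-negative combinations of $\gamma_{A'}$ and $\gamma_{B'}$.

The interval $[x,u_A]$ is a cube. Let $\chi=\chi_{x,u_A}$. Its domain contains $t$, and it contains $\theta$, which lies in the span of $l(x,y_1)$ and $l(x,y_3)$.

\begin{lem}\label{lem_pos}
We have $\chi(t,\theta)>0$ and $\chi(\theta,t)>0$.
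\end{lem}
\begin{proof}
Extend $\chi(\cdot,\theta)$ to a linear form $\varphi$ on $V$. Since $u_Aw^{-1}=(u_Ax^{-1})s_\theta$, Lemma \ref{lem_wall} shows that $\varphi$ vanishes on $\Mov(u_Aw^{-1})$. This space is spanned by the labels of the square $[u_A,w]$. So, for $C'\in\{A',B'\}$,
\[
\varphi\big(l(u_A,f_{AC'})\big)=\varphi\big(l(f_{AC'},w)\big)=0.
\]
We now apply Lemma \ref{lem_square}(1), first to the square $[z_1,f_{AC'}]$ and then to the square $[v_{C'},w]$. It shows that the three numbers
\[
\varphi\big(l(z_1,u_A)\big),\qquad \varphi\big(l(v_{C'},f_{AC'})\big),\qquad \varphi\big(l(f_{BC'},w)\big)
\]
are positive multiples of one another. By Lemma \ref{lem_hex}(1) for the hexagon $[C',w]$, the root $\gamma_{C'}$ is a positive combination of $l(f_{AC'},w)$ and $l(f_{BC'},w)$. Hence $\varphi(\gamma_{A'})$ and $\varphi(\gamma_{B'})$ are both positive multiples of $\varphi(l(z_1,u_A))$.

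The root $\theta$ is a positive combination of $\gamma_{A'}$ and $\gamma_{B'}$, and $\varphi(\theta)=1$. It follows that $\varphi(\gamma_{A'})>0$ and $\varphi(\gamma_{B'})>0$. By the choice of $t$ we get $\chi(t,\theta)=\varphi(t)>0$ and, using \eqref{eq_sym},
\[
\chi(\theta,t)=2(t,\theta)-\chi(t,\theta)=\varphi(-s_\theta t)>0.\qedhere
\]
\end{proof}

The cubes $[x,u_A]$, $[x,u_B]$ and the hexagon $\{x,y_1,y_3,A,B,w\}$ satisfy the assumptions of Proposition \ref{prop_cubes}, and Lemma \ref{lem_pos} contradicts its conclusion. Theorem \ref{thm_main} is proved.

\section{Higher codimension}

\subsection{Two consequences}
In Theorem \ref{thm_main} the codimension may be measured modulo the descents of $w$. In particular, the theorem applies to Schubert cells of codimension at most five in Schubert varieties of partial flag varieties.

\begin{cor}
Let $J$ and $K$ be the left and right descent sets of $w$. Let $x\le w$, and let $\hat x$ be the longest element of $W_JxW_K$. If $x$ satisfies the lookup hypothesis and $\ell(\hat x,w)\le5$, then $[x,w]$ is regular.
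\end{cor}
\begin{proof}
Let $s\in J$ with $sx>x$. The map $v\mapsto sv$ is an automorphism of the undirected Bruhat graph of $[e,w]$, and it reverses only the edges between $v$ and $sv$. So it preserves defects, and $sx$ satisfies the lookup hypothesis. If $v\in[x,w]$, then $\max(v,sv)\in[sx,w]$ by the lifting property. Hence $[x,w]$ is regular as soon as $[sx,w]$ is. The same holds on the right, and we are reduced to $x=\hat x$.
\end{proof}

We also obtain a sharpening of the Carrell--Peterson criterion for intervals of any length.

\begin{cor}
Let $x\le w$ with $\ell(x,w)\ge5$. If $\df(y)=0$ for all $y\in[x,w]$ with $\ell(y,w)\ge4$, then $[x,w]$ is regular.
\end{cor}
\begin{proof}
By \eqref{eq_small}, we need only consider $z\in[x,w]$ with $\ell(z,w)=3$. Choose $x'\in[x,z]$ with $\ell(x',w)=5$. Every upper neighbour $y$ of $x'$ has $\ell(y,w)\in\{0,2,4\}$, so $x'$ satisfies the lookup hypothesis. Theorem \ref{thm_main} gives $\df(z)=0$.
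\end{proof}

\subsection{Cycles of planes}
The cycle of singular cells in Section 5 has an analogue in every codimension. For a fixed $w$, suppose that $x$ is maximal among the elements which satisfy the lookup hypothesis although $[x,w]$ is not regular. We say that a plane $F$ is \emph{attached} to an upper neighbour $y$ of $x$ if it contains a path $x\to y\to z$ with $z\le w$ and $\df(z)>0$.

\begin{prop}
For some $n\ge3$ there are distinct upper neighbours $y_i$ of $x$ and distinct planes $F_i$, $i\in\mathbb Z/n$, such that $F_i$ is attached to $y_i$ and to $y_{i+1}$.
\end{prop}
\begin{proof}
For some atom $y$ the interval $[y,w]$ is not regular. By the maximality of $x$, the element $y$ has an upper neighbour of positive defect. So attached pairs exist.

Let $F$ be attached to $y$ by a path $x\to y\to z$. Both vertices of height one over $x$ in $F$ have an edge to $z$, so $F$ is attached to at least two elements. By Proposition \ref{prop_GG}, the edge $y\to z$ lies in a split plane $D$, whose maximal elements have height at least two over $y$. Hence $y$ has an upper neighbour $z'\ne z$ in $D$, and $\df(z')>0$ by the same proposition. The plane through $x,y,z'$ is attached to $y$. It differs from $F$, since otherwise $F=D$ would be split and $\df(y)$ would be positive.

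Thus the attached pairs are the edges of a finite bipartite graph without vertices of degree one, and this graph contains a cycle. Two edges at $x$ lie in only one plane, so the cycle has length at least six.
\end{proof}

In codimension five we excluded such a cycle by using that $w$ itself is an upper neighbour of $x$. We do not know a substitute for this in higher codimension, where the Lookup Conjecture for general Coxeter systems remains open.

\end{document}
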